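\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb, enumerate}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\GB}{{\mathbb{G}_B}}
\newcommand{\bdy}{{\partial}}
\newcommand{\lk}{{\rm lk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\begin{document}
\title{Doubling a crossing in a minimal diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that doubling a crossing in a minimal knot diagram can lower the crossing number, even when the diagram is positive. This disproves a conjecture of Alekseev, which is the analogue for links of Stallings' problem on minimal braid words. It follows that adding full twists to a minimal knot diagram can produce knot diagrams that are arbitrarily far from minimal.
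\end{abstract}

\maketitle

\section{Introduction}

There are few ways to tell that a link diagram has the least possible number of crossings. It is therefore natural to look for operations that turn one minimal diagram into another. The simplest candidate is to lengthen a twist region, and the best known classes of minimal diagrams are closed under this operation. We show that in general it destroys minimality, and that it can even lower the crossing number.

Precise definitions are collected in Section~\ref{sec:background}. For now, view a crossing of an oriented diagram as a generator $\sigma^{\pm1}$ of the braid group on two strands. \emph{Doubling} the crossing means replacing $\sigma^{\pm1}$ by $\sigma^{\pm2}$. Stallings asked whether a shortest braid word remains shortest when its last letter is repeated \cite[Problem 1.8]{kirby}. Alekseev proposed the following counterpart for links \cite[Conjecture 1.6]{alekseev}.

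\begin{conjecture}[Alekseev]\label{conj:doubling}
A diagram obtained from a minimal link diagram by doubling a crossing is minimal.
\end{conjecture}

The conjecture holds for adequate diagrams, because they are minimal \cite{thi:adequate} and remain adequate after doubling. Qazaqzeh and Al-Rhayyel extended this observation from doubling to the insertion of rational tangles \cite{qa}. Alekseev proved the conjecture for a class of homogeneous diagrams, called locally twisted, which includes the standard diagrams of torus links \cite{alekseev}. Our main result says that it is false in general.

\begin{theorem}\label{thm:main}
For every $r \geq 1$, there is a prime knot with a positive minimal diagram $D$, and a set of $r$ crossings of $D$, with the following property. If any $j$ of these crossings are doubled, the resulting link has a positive diagram with $c(D)-j$ crossings.
\end{theorem}

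Conjecture~\ref{conj:doubling} predicts that this link has crossing number $c(D)+j$. Positive diagrams are both semi-adequate and homogeneous. Thus the known cases of the conjecture cannot be extended from adequate to semi-adequate diagrams, or from locally twisted diagrams to all homogeneous ones.

Doubling one crossing of a knot diagram produces a link of two components. If we add full twists instead, we get a statement that involves only knots.

\begin{corollary}\label{cor:knots}
For every $r\geq 1$, there is a minimal knot diagram $D$ such that replacing $\sigma$ by $\sigma^3$ at $r$ of its crossings gives a knot of crossing number at most $c(D)$.
\end{corollary}

The knots in Theorem~\ref{thm:main} contain long twist regions, and our proof does not say how long these must be. They are built from links that are completely explicit. The smallest of these links already disproves the conjecture.

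\begin{theorem}\label{thm:explicit}
There is a link of $130$ components that has a positive minimal diagram with $1617$ crossings, such that doubling one crossing gives a link of crossing number at most $1616$.
\end{theorem}

\subsection{Twist families}

Baker and Motegi showed that when a knot is twisted along coherently oriented strands, its crossing number grows asymptotically at the rate that the obvious diagrams suggest \cite{baker-motegi}. Our examples show that the individual terms of a twist family can behave quite differently. The link of Theorem~\ref{thm:explicit} is the term $q=1$ of a family $L(q)$, obtained by inserting $q$ half twists in two coherent strands. In this family,
$$c(L(0)) \: < \: c(L(1)) \: > \: c(L(2)).$$
So the crossing number can have a strict local maximum along a twist family, even at a term whose twisting is visible in a minimal diagram.

\subsection{Methods}

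The examples come from a link that can be drawn in two ways. In one drawing a component $\gamma$ has a curl, and in the other the curl has been traded for a curl in a second component $\alpha$. We cable both components. A curl in a cable accounts for a full twist, so the better drawing depends on how much the cable of $\alpha$ is twisted.

To prove minimality, we use linking numbers to account for nearly all of the crossings, which leaves a problem about drawing graphs. This idea comes from the proof by de Mesmay, Schaefer, and Sedgwick that link crossing number is NP-hard \cite{mss}. Paterson and Razborov used parallel strands as weights in their work on minimal braids \cite{paterson-razborov}. Linking numbers do not determine the order in which one component meets the others, and we recover this order from the fundamental group.

To pass from links to knots, we join the components by long twist regions. The Jones polynomial then bounds the Euler characteristic of a state graph of any minimal diagram, and hence the number of its twist regions. As in Lackenby's work on volume \cite{lackenby}, such diagrams arise by Dehn filling on finitely many manifolds. We compare these fillings with our own, using hyperbolic geometry and the JSJ decomposition.

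\subsection{Organization}

Section~\ref{sec:background} contains definitions and the tools that we need. In Section~\ref{sec:necklace}, we construct the links and find their smaller diagrams. In Section~\ref{sec:excess}, we prove the lower bound for links, which gives Theorem~\ref{thm:explicit}. That part of the paper is elementary. In Section~\ref{sec:twist}, we construct the knots and bound the twist number of their minimal diagrams. Section~\ref{sec:filling} contains the Dehn filling argument, followed by the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:knots}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and tools}\label{sec:background}

\subsection{Definitions}

Links are oriented, and diagrams are drawn on $S^2=\RR^2\cup\{\infty\}$. We write $c(D)$ for the number of crossings of a diagram $D$, and $w(D)$ for its writhe. The \emph{crossing number} $c(L)$ is the least value of $c(D)$ over all diagrams of $L$, and a diagram that attains it is \emph{minimal}. A diagram is \emph{positive} if all of its crossings are positive. A \emph{twist region} is a maximal alternating chain of bigons, or a crossing that lies in no such chain.

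\begin{define}\label{def:state}
Apply the $B$--resolution at every crossing of $D$. The \emph{state graph} $\GB$ has a vertex for each of the resulting $s_B(D)$ circles. It has an edge for each crossing, joining the circles that pass by that crossing.
\end{define}

We normalize the Kauffman bracket so that a simple closed curve has value $1$. Then $(-A^3)^{-w(D)}\langle D\rangle$ is the Jones polynomial, up to a change of variable, and it is never zero. By \cite{kauffman},
\begin{equation}\label{eqn:bracket}
\min\deg_A \langle D\rangle \: \geq \: -c(D)-2s_B(D)+2.
\end{equation}

\subsection{Linking numbers and words}

In any diagram, two components $J, J'$ cross an even number of times, and at least $2|\lk(J,J')|$ times.

\begin{define}\label{def:excess}
The \emph{excess} of a diagram $D$ is
$$e(D) \: = \: c(D)-\sum 2|\lk(J,J')|,$$
where the sum runs over unordered pairs of distinct components. A component $J$ is \emph{clean} if it has no self-crossings, and it crosses every other component $J'$ exactly $2|\lk(J,J')|$ times.
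\end{define}

A diagram is minimal exactly when it has the least excess among the diagrams of its link.

\begin{lemma}\label{lemma:clean}
At most $e(D)$ components of $D$ fail to be clean.
\end{lemma}

\begin{proof}
A component with a self-crossing contributes at least $1$ to $e(D)$. A pair of components that cross more than $2|\lk|$ times contributes at least $2$.
\end{proof}

Suppose that some components $R_1,\dots,R_N$ of a diagram are disjoint simple closed curves. Then $\pi_1(S^3\smallsetminus\bigcup R_i)$ is free on their Wirtinger generators, one for each $R_i$. The conjugacy class of any other component is the word that records its passes under the $R_i$. A second diagram of this kind gives a second basis of meridians. The next lemma lets us compare the two.

\begin{lemma}\label{lemma:basis}
Let $F$ be free on $y_1,\dots,y_N$, where $N\geq 3$ and indices are read modulo $N$. Suppose that $x_i\in F$ is conjugate to $y_i$, and that $x_ix_{i+1}$ is conjugate to $y_iy_{i+1}$, for every $i$. Then there is a single $g\in F$ such that $x_i=gy_ig^{-1}$ for every $i$.
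\end{lemma}

\begin{proof}
Consider the action of $F$ on its Cayley tree. The element $x_i$ translates by one unit along an axis $A_i$, all of whose edges are labeled $y_i$. If $A_i$ and $A_{i+1}$ were at distance $d>0$, then $x_ix_{i+1}$ would have translation length $2+2d$ \cite{culler-morgan}. Since that length is $2$, the two axes meet at a vertex $v_i$.

Travel from $v_N$ to $v_1$ along $A_1$, then to $v_2$ along $A_2$, and so on. This closed path spells a relation $y_1^{a_1}\cdots y_N^{a_N}=1$, so every $a_i$ is zero. Thus all the axes pass through one vertex $g$, and $x_i=gy_ig^{-1}$.
\end{proof}

\subsection{Branched covers and Dehn filling}\label{subsec:geometry}

The material in this subsection is used only in Section~\ref{sec:filling}. Let $X$ be the complement in $S^3$ of some disjoint balls, each of whose boundaries meets a given link in four points. We regard $X$ as an orbifold with cone angle $\pi$ along the link. Let $\widetilde X$ be its double branched cover. The boundary of $\widetilde X$ consists of tori.

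Inserting a rational tangle in one of the balls amounts to Dehn filling $\widetilde X$, and the tangle is determined by the filling slope \cite{montesinos}. If the ball contains a twist region with $k$ crossings, the slope is $h+kf$, where $(h,f)$ is a homology basis that does not depend on $k$. The slope $f$ covers the curve that encircles the two twisted strands.

We call $X$ \emph{irreducible} if every sphere in $X$ that meets the link in at most two points bounds a ball in $X$ that meets the link in the empty set or in an unknotted arc. We use the following standard facts.

\begin{enumerate}[(F1)]
\item If $X$ is irreducible, then so is $\widetilde X$, by the equivariant sphere theorem \cite{msy}. In this case the JSJ decomposition of $\widetilde X$ can be chosen invariant under the covering involution, together with the Seifert fibrations and hyperbolic structures of its pieces \cite{meeks-scott}. The images of the hyperbolic pieces are unique up to isotopy of the orbifold $X$ \cite{bonsieb}.
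\item Fill some cusps of a finite volume hyperbolic $3$--manifold along sequences of slopes, each of which eventually leaves every finite set. Then the filled manifolds are eventually hyperbolic, and the cores of the filling tori are geodesics whose lengths tend to zero. The lengths of all other primitive closed geodesics are bounded away from zero \cite{benepetronio, thurston}.
\item A homeomorphism between finite volume hyperbolic $3$--orbifolds is homotopic to an isometry, and the isometry group of such an orbifold is finite. This is Mostow--Prasad rigidity.
\end{enumerate}

For basic facts about Seifert fibered spaces, see Hatcher \cite{hatcher}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necklaces and cables}\label{sec:necklace}

In this section, we construct the links $L(q)$ and show how extra twisting lets us remove crossings from their diagrams. Fix $r\geq1$.

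Let $\ell\subset S^2$ be the horizontal axis together with $\infty$. Draw a small circle around each of the points $1,2,\dots,12r$ of $\ell$. We call these circles \emph{rings}. Join each ring to the next by a thin oval that runs along $\ell$ and clasps both of them, crossing each twice. The last oval runs through $\infty$ and returns to the first ring. We call the ovals \emph{connectors}.

Divide the rings into $r$ \emph{blocks} of twelve consecutive rings, and number the rings in each block from $1$ to $12$. In each block, draw three closed curves through the centers of the rings, in the following orders:
\begin{equation}\label{eqn:curves}
\begin{aligned}
\alpha&: \quad 1\to 2\Rightarrow 5\to 8\to 6\Rightarrow 1,\\
\gamma&: \quad 4\to 3\Rightarrow 12\to 9\to 11\Rightarrow 4,\\
\beta&: \quad 7\to 10\to 7.
\end{aligned}
\end{equation}
Each ring is visited by exactly one curve. Each arrow is called a \emph{step}, and the four double arrows are the \emph{long steps}. A step is drawn as a semicircle in the upper or the lower half-plane, except that the two steps of $\beta$ are pushed slightly apart.

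Two steps are \emph{interlaced} if their four endpoints are distinct and alternate along $\ell$. The interlaced pairs are exactly the following:
\begin{enumerate}[(a)]
\item each long step of $\alpha$ with each long step of $\gamma$;
\item each step of $\beta$ with each of $5\to8$, \ $8\to6$, \ $12\to9$, \ $9\to11$;
\item $6\Rightarrow1$ with $5\to8$, \ and \ $11\Rightarrow4$ with $12\to9$.
\end{enumerate}

\begin{define}\label{def:positions}
Draw $\beta$ in the lower half-plane, and draw the steps of $\alpha$ and $\gamma$ that are not long in the upper half-plane. A block is in \emph{first position} if the long steps of $\alpha$ are in the lower half-plane and those of $\gamma$ are in the upper one. It is in \emph{second position} if the long steps of $\alpha$ are in the upper half-plane and those of $\gamma$ are in the lower one.
\end{define}

Two steps cross exactly when they are interlaced and lie in the same half-plane. So in first position, the only crossing among $\alpha,\beta,\gamma$ is a self-crossing of $\gamma$, between $11\Rightarrow4$ and $12\to9$. In second position, the only one is a self-crossing of $\alpha$, between $6\Rightarrow1$ and $5\to8$.

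\begin{convention}\label{conv:crossings}
The long steps of $\alpha$ pass under everything they meet, and the long steps of $\gamma$ pass over everything they meet. At each ring that it visits, a curve passes once over and once under the ring. These rules are compatible, since no two long steps share an endpoint. We orient each ring so that its two crossings with the visiting curve are positive. Finally, we orient the connectors arbitrarily, and choose their clasps to be positive.
\end{convention}

The self-crossings are then positive as well. In first position, the overstrand $11\Rightarrow4$ runs upward while the understrand $12\to9$ runs to the left. In second position, the overstrand $5\to8$ runs up and to the right while the understrand $6\Rightarrow1$ runs up and to the left.

\begin{define}\label{def:links}
Let $q=(q_1,\dots,q_r)$ be a list of non-negative integers, and set $m=5r$. Put every block in first position. Replace each ring, each connector, and each curve $\beta$ by $m$ copies, parallel in the projection sphere. In the same way, replace each $\gamma$ by four copies and each $\alpha$ by two. In the $s$-th block, insert $q_s$ positive crossings between the two copies of $\alpha$, in the middle of the step $6\Rightarrow1$. Call the resulting diagram $D(q)$, and its link $L(q)$.
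\end{define}

The diagram $D(q)$ is positive. In each block, the copies of the rings have $48m^2$ crossings with connectors, $4m^2$ with copies of $\beta$, $20m$ with copies of $\alpha$, and $40m$ with copies of $\gamma$. Hence
\begin{equation}\label{eqn:count}
c(D(q)) \: = \: r(52m^2+60m)+\sum_{s=1}^r(16+q_s).
\end{equation}

\begin{lemma}\label{lemma:move}
Suppose $q_s\geq2$. Then there is an isotopy, moving only the cables of the long steps in the $s$-th block, that turns $D(q)$ into a positive diagram with two fewer crossings. These isotopies can be performed independently in different blocks.
\end{lemma}

\begin{proof}
An arc of a diagram that passes under everything it meets can be replaced by any other such arc with the same endpoints, by an isotopy that fixes the rest of the link. The same is true with ``over'' in place of ``under.'' Apply this first to the long steps of $\alpha$, and then to those of $\gamma$. This takes the block from first position to second position.

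Now carry the cables along. The framing of a cable is preserved by isotopy. So when moving a step changes the writhe of the core curve by $\pm1$, the cable acquires $\mp1$ full twists along that step. Moving $2\Rightarrow5$ and $3\Rightarrow12$ changes neither writhe. Moving $6\Rightarrow1$ raises the writhe of $\alpha$ by one, so the $q_s$ inserted crossings are reduced to $q_s-2$. Moving $11\Rightarrow4$ lowers the writhe of $\gamma$ by one, so its four copies acquire a positive full twist, which has $12$ crossings.

The $16$ crossings at the self-crossing of $\gamma$ are gone, and there are $4$ new ones at the self-crossing of $\alpha$. The number of crossings with the rings is unchanged. Thus the term $16+q_s$ in \eqref{eqn:count} is replaced by $4+(q_s-2)+12=14+q_s$. All the new crossings are positive.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Diagrams of small excess}\label{sec:excess}

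From now on, write $D_0=D(1,\dots,1)$ and $L=L(1,\dots,1)$. In each block, the two copies of $\alpha$ form a single component $\widehat\alpha$, which follows $\alpha$ twice. Let $\gamma_1,\dots,\gamma_4$ be the copies of $\gamma$. The goal of this section is the following result.

\begin{theorem}\label{thm:link}
The diagram $D_0$ is minimal.
\end{theorem}

Since $D_0$ is positive, its excess is its number of self-crossings. There is one on each $\widehat\alpha$ and one on each $\gamma_i$, so $e(D_0)=5r$.

Suppose that $L$ has a diagram $E$ with $e(E)<5r=m$. By Lemma~\ref{lemma:clean}, we may choose a clean copy of every ring, every connector, and every curve $\beta$. Discard the other copies. The chosen rings and connectors are simple closed curves in $E$. Neighbors cross twice, and all other pairs are disjoint.

For each ring or connector, the rings and connectors that do not meet it form a connected set. So they lie on one side of it, and we assign to it the disk on the other side. The disks of neighbors meet in a bigon, and the other pairs of disks are disjoint. Hence the union of all these disks is an annulus. We call the two complementary disks \emph{faces}. The boundary of each face meets each ring in one arc, and these arcs occur in the cyclic order of the rings. Let $\Delta_i$ denote the disk of the $i$-th ring.

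\begin{lemma}\label{lemma:order}
In the diagram $E$, the components $\widehat\alpha,\gamma_1,\dots,\gamma_4,\beta$ of each block avoid the disks of the connectors. They pass through the disks $\Delta_i$ in the cyclic orders given by \eqref{eqn:curves}, where $\widehat\alpha$ follows the order of $\alpha$ twice.
\end{lemma}

\begin{proof}
Let $J$ be one of these components. It has linking number zero with each connector, so it does not cross the clean connectors. It does not lie inside the disk of a connector, because it meets two rings that are not consecutive.

All crossings of $J$ with a clean ring are positive. Therefore, each time $J$ passes through $\Delta_i$, it crosses once over and once under the ring. So the order in which $J$ meets the disks is the positive cyclic word that represents $J$ in the Wirtinger generators $y_i$ given by $E$.

Let $x_i$ be the Wirtinger generators given by $D_0$. Both $x_i$ and $y_i$ are oriented meridians of the $i$-th ring, so they are conjugate. The connector between rings $i$ and $i+1$ represents both $x_ix_{i+1}$ and $y_iy_{i+1}$, up to conjugacy. By Lemma~\ref{lemma:basis}, the two bases differ by an inner automorphism. Thus $J$ is represented by the same positive cyclic word in both, and in $D_0$ this word is given by \eqref{eqn:curves}.
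\end{proof}

By a \emph{trip} we mean an arc of one of these components that runs from one disk $\Delta_i$ to the next disk that the component visits. Each trip lies in a face and corresponds to a step. There are two trips of $\widehat\alpha$ for each step of $\alpha$. Two trips in the same face must cross if their steps are interlaced.

\begin{lemma}\label{lemma:five}
In each block, the self-crossings of $\widehat\alpha$, the self-crossings of the $\gamma_i$, and the crossings between $\widehat\alpha$ and the $\gamma_i$ number at least five in total.
\end{lemma}

\begin{proof}
Suppose there are at most four. Choose a face that contains a trip of $\beta$, and call it the lower face. Since $\beta$ is clean, it crosses neither $\widehat\alpha$ nor any $\gamma_i$. So by (b), every trip corresponding to $5\to8$, $8\to6$, $12\to9$, or $9\to11$ lies in the other, upper face.

There are four long trips of $\widehat\alpha$, and eight long trips of the $\gamma_i$. If the long trips of $\widehat\alpha$ used both faces, then by (a) each of these eight trips would cross $\widehat\alpha$. Thus the long trips of $\widehat\alpha$ all lie in one face.

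If this is the upper face, then by (c) the two trips $6\Rightarrow1$ cross the two trips $5\to8$. If it is the lower face, consider the trip $11\Rightarrow4$ of each $\gamma_i$. Either it lies in the lower face and crosses $\widehat\alpha$, or it lies in the upper face and crosses the trip $12\to9$ of $\gamma_i$. In both cases we have found four crossings, so there are no others. In particular, $\widehat\alpha$ can only cross itself where a trip $6\Rightarrow1$ meets a trip $5\to8$. These two steps are not consecutive.

We now show that $\widehat\alpha$ cannot be connected. For each step of $\alpha$, say from ring $i$ to ring $j$, the two trips are disjoint embedded arcs. We claim that they are opposite sides of a rectangle whose ends lie on $\bdy\Delta_i$ and $\bdy\Delta_j$, and which is otherwise disjoint from the disks of the rings. This is clear when the two trips lie in the same face, as they do for every step except possibly $1\to2$. For that step, delete the connector between rings $1$ and $2$. The two faces merge into one disk, whose boundary meets each of $\Delta_1$ and $\Delta_2$ in a single arc, and the claim follows.

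A trip of the next step cannot start on the end of this rectangle. It would enter the rectangle, and it would have to cross a side in order to reach a third ring. The same applies to trips of the previous step. So on each $\bdy\Delta_j$, the ends of the incoming and outgoing rectangles are disjoint. The two arcs of $\widehat\alpha\cap\Delta_j$ are disjoint and embedded, so together with these ends they bound a rectangle in $\Delta_j$.

Glued end to end, all these rectangles form a band that is immersed in $S^2$ and has boundary $\widehat\alpha$. An immersed band in $S^2$ is orientable, so it has two boundary components. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Since $\lk(\widehat\alpha,\gamma_i)=0$, every crossing counted in Lemma~\ref{lemma:five} contributes to the excess. Summing over the blocks gives $e(E)\geq5r$, contrary to our assumption.
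\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Take $r=1$, so that $m=5$. The link $L(1)$ has $60+60+5+4+1=130$ components. By \eqref{eqn:count}, the diagram $D(q)$ has $1616+q$ crossings, and $D(1)$ is minimal by Theorem~\ref{thm:link}. Doubling the self-crossing of $\widehat\alpha$ gives $D(2)$. By Lemma~\ref{lemma:move}, the link $L(2)$ has a diagram with $1616$ crossings.
\end{proof}

Since $D(0)$ also has $1616$ crossings, this proves the inequalities $c(L(0))<c(L(1))>c(L(2))$ stated in the introduction.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Long twist regions}\label{sec:twist}

In this section, we join the components of $L$ into a knot, and we begin to study the minimal diagrams of that knot.

\begin{define}\label{def:cube}
Draw the graph of the cube on $S^2$. Replace its vertices by eight disjoint circles, so that the circles at adjacent vertices run close together near the middle of the edge. Orient the circles clockwise or counterclockwise, according to the bipartition of the graph. At each of the twelve edges, two strands now run side by side in the same direction.

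Remove a ball around one of these pairs of strands. In each of the other eleven pairs, insert a twist region $\sigma^k$ with $k>0$, where $k$ may vary from pair to pair. We call the result a \emph{cube tangle}.
\end{define}

If all eleven exponents are even, a cube tangle consists of two arcs and six closed curves. Deleting the closed curves leaves two parallel, coherently oriented strands with no crossings.

Consider the crossings of $D_0$ that involve a copy of a ring and do not lie on a long step. The pairs of components that meet at these crossings form a connected graph, which contains every component of $L$. Choose crossings that correspond to a spanning tree. Next to each chosen crossing, in a corner where the two strands run in the same direction, take a small ball $B_j$ that meets $L$ in two parallel strands. Replace the contents of every $B_j$ by a cube tangle.

Let $t$ be the total number of twist regions inserted. For a list of exponents $\mathbf n=(n_1,\dots,n_t)$, we obtain a positive diagram $D_{\mathbf n}$ of a link $L_{\mathbf n}$. Write $|\mathbf n|=\sum n_i$. By Theorem~\ref{thm:link},
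$$c(D_{\mathbf n}) \: = \: c(L)+|\mathbf n|.$$

\begin{lemma}\label{lemma:even}
If every $n_i$ is even, then $c(L_{\mathbf n})=c(L)+|\mathbf n|$.
\end{lemma}

\begin{proof}
In this case $L$ is a sublink of $L_{\mathbf n}$. The $i$-th twist region joins two components with linking number $n_i/2$, at least one of which is not in $L$. Different twist regions join different pairs. So every diagram of $L_{\mathbf n}$ has at least $c(L)$ crossings within $L$, and at least $|\mathbf n|$ others.
\end{proof}

When all the exponents are even, the components of $L_{\mathbf n}$ and the $t$ twist regions form the vertices and edges of a connected graph. Fix a spanning tree of this graph. For an even integer $n>0$, set $n_i=n+1$ on the edges of the tree, and $n_i=n$ on the other edges. Each odd exponent merges two components, so $L_{\mathbf n}$ is now a knot. We denote it by $K_n$. From here on, $\mathbf n$ stands for this list of exponents, and $O(1)$ stands for a quantity bounded independently of $n$.

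\begin{theorem}\label{thm:knot}
For all sufficiently large even $n$, the knot $K_n$ is prime, and its diagram $D_{\mathbf n}$ is minimal.
\end{theorem}

To prove this, we will find the $t$ long twist regions inside an arbitrary minimal diagram of $K_n$. Changing their parities will then reduce the theorem to Lemma~\ref{lemma:even}. The first step is the following.

\begin{lemma}\label{lemma:bounded}
A minimal diagram $E_n$ of $K_n$ has $O(1)$ twist regions.
\end{lemma}

\begin{proof}
Let $d=-A^2-A^{-2}$, and let $U$ be the tangle obtained by applying the $B$--resolution to $\sigma$. In the bracket skein module of a disk with four endpoints,
$$d\,\sigma^k \: = \: A^k(d\cdot 1-U)+(-A^{-3})^k\,U.$$
Substituting this in all $t$ twist regions gives
$$d^{\,t}\langle D_{\mathbf n}\rangle \: = \: \sum_{I\subset\{1,\dots,t\}} P_I \prod_{i\in I}(-A^{-3})^{n_i}\prod_{i\notin I}A^{n_i},$$
where the Laurent polynomials $P_I$ do not depend on $n$. When $I$ is the whole set, $P_I$ is the bracket of a link diagram, so it is nonzero. For large $n$, this term determines the lowest degree, which is $-3|\mathbf n|+O(1)$. Since $w(D_{\mathbf n})=|\mathbf n|+O(1)$, the lowest degree of the invariant $(-A^3)^{-w}\langle\,\cdot\,\rangle$ of $K_n$ is $-6|\mathbf n|+O(1)$.

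Now apply \eqref{eqn:bracket} to $E_n$, and use $w(E_n)\leq c(E_n)$. We obtain
$$4c(E_n)+2s_B(E_n) \: \geq \: 6|\mathbf n|-O(1).$$
By minimality, $c(E_n)\leq|\mathbf n|+O(1)$. Hence the state graph of $E_n$ satisfies
$$\chi(\GB) \: = \: s_B(E_n)-c(E_n) \: \geq \: -O(1).$$

The graph $\GB$ is connected. It has no separating edge, because such an edge would come from a nugatory crossing. So $\GB$ is a subdivision of a graph with $O(1)$ edges.

Consider a state circle of valence two. Its two crossings lie on the same side of it, since otherwise they would give separating edges. The other side of the circle is then an alternating bigon of $E_n$. Thus the crossings along each subdivided edge belong to a single twist region.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparing Dehn fillings}\label{sec:filling}

Let $Y_n$ be the double branched cover of $K_n$. The diagram $D_{\mathbf n}$ presents $Y_n$ as a Dehn filling of a fixed manifold. By Lemma~\ref{lemma:bounded}, so does a minimal diagram, after we pass to a subsequence. We show that the cores of both fillings can be recognized as short geodesics.

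\begin{lemma}\label{lemma:ours}
For large $n$, the manifold $Y_n$ is irreducible, the knot $K_n$ is prime, and each cube tangle is covered by a hyperbolic piece of $Y_n$. The primitive closed geodesics in the hyperbolic pieces of $Y_n$ whose lengths tend to zero are exactly the cores of the solid tori that cover the $t$ twist regions.
\end{lemma}

\begin{proof}
Remove a ball around each of the eleven twist regions in a cube tangle. What remains is an orbifold $Q$, the complement of twelve balls in $S^3$, whose singular arcs are the edges of a cuboctahedron. It is the double of the right-angled ideal cuboctahedron, so it is hyperbolic. By (F2), the cover of each cube tangle is hyperbolic for large $n$, with eleven short geodesics.

Let $X_0$ be the complement of the balls $B_j$ in $(S^3,L)$. We claim that $X_0$ is irreducible. Consider the graph whose vertices are the components of $L$, with an edge for each pair that has nonzero linking number. This graph is connected, and stays connected when any one vertex is deleted.

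A sphere in $X_0$ that meets $L$ in at most two points meets at most one component. So all the other components lie on one side of the sphere. All the balls $B_j$ lie on that side too, since each of them meets two components. The opposite side meets $L$ in at most one arc, and this arc is unknotted because every component of $L$ is unknotted. This proves the claim.

By (F1), $\widetilde X_0$ is irreducible. It has more than one boundary torus, so its boundary is incompressible. Therefore $Y_n$ is irreducible, which implies that $K_n$ is prime. The hyperbolic pieces of $Y_n$ are the covers of the cube tangles, together with the hyperbolic pieces of $\widetilde X_0$. The latter do not depend on $n$.
\end{proof}

Now take minimal diagrams $E_n$ of $K_n$, for $n$ in some infinite set. By Lemma~\ref{lemma:bounded}, we may pass to a subsequence in which all the $E_n$ agree outside a fixed collection of \emph{boxes}. The $j$-th box contains a twist region of fixed direction and handedness with $k_j$ crossings, where $k_j\to\infty$ with $n$.

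Let $X$ be the complement of balls around the boxes. This orbifold does not depend on $n$. The manifold $Y_n$ is obtained from $\widetilde X$ by attaching solid tori $V_j$ along slopes $h_j+k_jf_j$.

\begin{lemma}\label{lemma:irreducible}
The manifold $\widetilde X$ is irreducible, and it is neither a solid torus nor $T^2\times I$.
\end{lemma}

\begin{proof}
A sphere in $X$ that misses the knot has the knot and all the boxes on one side, so it bounds a ball in $X$. Consider a sphere in $X$ that meets the knot twice. Since $K_n$ is prime, one side of the sphere is a ball containing an unknotted arc of $K_n$, and it is the same side for infinitely many $n$. Let $n_0$ be one of these values.

If this side contained any boxes, then for large $n$ we could replace their contents in $E_n$ by their contents in $E_{n_0}$. This would give a diagram of $K_n$ with fewer crossings. So there are no boxes on this side. Hence $X$ is irreducible, and so is $\widetilde X$. The last assertion holds because $Y_n$ contains an incompressible torus.
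\end{proof}

Decompose $\widetilde X$ as in (F1). Suppose that $V_j$ is attached to a Seifert piece, and that $f_j$ is the fiber slope. In this case we call $V_j$ \emph{regular}. Its core is a regular fiber of the filled piece. With respect to a fixed section, its Seifert invariant is $\epsilon_jk_j$ plus a constant, where $\epsilon_j=\pm1$.

\begin{lemma}\label{lemma:signs}
If $V_i$ and $V_j$ are regular and are attached to the same Seifert piece, then $\epsilon_i=\epsilon_j$.
\end{lemma}

\begin{proof}
The fibration descends to a Seifert fibration of a suborbifold of $X$. In the base, choose an arc that joins the two boundary components in question and avoids the singular set. Over this arc lies an annulus in $X$ that is disjoint from the knot.

A Dehn twist along the annulus is a homeomorphism of $X$, and it lifts to twists along two vertical annuli in $\widetilde X$. So it changes the Seifert invariants of $V_i$ and $V_j$ by $2$ and $-2$, and it does not change the knot type. If $\epsilon_i\neq\epsilon_j$, then this twist or its inverse lowers both $k_i$ and $k_j$ by two. This contradicts the minimality of $E_n$.
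\end{proof}

A Seifert piece can collapse to a solid torus when it is filled. The next definition keeps track of this.

\begin{define}\label{def:plug}
We define \emph{plugs} inductively. Each $V_j$ is a plug. If a Seifert piece of $\widetilde X$ has plugs attached along all but one of its boundary tori, and its union with these plugs is a solid torus, then this union is also a plug.
\end{define}

After passing to a subsequence, we may assume that the same unions are plugs for every $n$.

\begin{lemma}\label{lemma:plug}
For each plug $V$, there is a basis $(h,f)$ of $H_1(\bdy V)$, independent of $n$, with the following properties for large $n$.
\begin{enumerate}[(i)]
\item The meridian of $V$ is $a_nh+b_nf$, where $a_n\neq0$ and $|b_n/a_n|\to\infty$.
\item There is a solid torus $V_j\subset V$ such that, when $k_j$ is changed by $\pm1$, the plug $V$ remains a solid torus. The two resulting meridians are $a_nh+(b_n\pm a_n)f$.
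\item If $V$ is not one of the $V_j$, then $f$ is the fiber of the Seifert piece in $V$ that contains $\bdy V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $V=V_j$, take $(h,f)=(h_j,f_j)$. Otherwise, $V$ is the union of a Seifert piece $P$ and some smaller plugs, and we assume that the lemma holds for those.

Let $W$ be one of the smaller plugs, and suppose that $W$ is not a regular $V_j$. Then the slope $f$ of $W$ differs from the fiber of $P$. If $W$ is some $V_j$, this holds by definition. If not, it follows from (iii), since adjacent Seifert pieces of a JSJ decomposition have different fibers. By (i), the intersection number of the meridian of $W$ with the fiber of $P$ tends to infinity, while the Seifert invariant of $W$ converges to a finite limit. So the core of $W$ is an exceptional fiber with bounded invariant.

It follows that the fibration of $P$ extends over the solid torus $V$. Hence its base is a disk with at most one cone point. The piece $P$ is neither a solid torus nor $T^2\times I$, so the number of its exceptional fibers plus the number of attached plugs is at least two. Therefore at least one attached plug is a regular $V_j$.

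Let $f$ be the fiber on $\bdy V$, and let $h$ be the boundary of the section. Then $|a_n|$ is the order of the exceptional fiber, or $1$ if there is none. Up to sign, $b_n/a_n$ is the sum of the Seifert invariants. This sum is
$$\sum\epsilon_jk_j+O(1),$$
where $j$ runs over the regular $V_j$ attached to $P$. By Lemma~\ref{lemma:signs}, its absolute value tends to infinity, which proves (i). Changing one of these $k_j$ by $\pm1$ changes the sum by $\pm\epsilon_j$ and creates no exceptional fiber. This proves (ii).
\end{proof}

\begin{lemma}\label{lemma:theirs}
For large $n$, the hyperbolic pieces of $Y_n$ are obtained from the hyperbolic pieces of $\widetilde X$ by attaching the adjacent plugs. The primitive closed geodesics in these pieces whose lengths tend to zero are exactly the cores of those plugs.
\end{lemma}

\begin{proof}
Two plugs are nested, or disjoint, or together cover $Y_n$. In the last case $Y_n$ would be a graph manifold, contradicting Lemma~\ref{lemma:ours}. So the maximal plugs are disjoint. Attach each of them to the piece of $\widetilde X$ that it borders.

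By Lemma~\ref{lemma:plug}(i), the filling slopes leave every finite set. So (F2) applies to the hyperbolic pieces. The Seifert pieces outside the maximal plugs remain Seifert fibered after filling. None of them becomes a solid torus, by maximality, so their boundaries are incompressible. We have cut $Y_n$ along incompressible tori into hyperbolic and Seifert fibered manifolds, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knot}]
We saw in Lemma~\ref{lemma:ours} that $K_n$ is prime. Suppose that $c(K_n)<c(L)+|\mathbf n|$ for infinitely many $n$. Apply the discussion above to minimal diagrams $E_n$ for these values of $n$.

Lemmas~\ref{lemma:ours} and~\ref{lemma:theirs} give two descriptions of the hyperbolic pieces of the orbifold $(S^3,K_n)$. By (F1), the pieces agree after an isotopy. Each cube tangle now has two hyperbolic structures. By (F3), there is an isometry between them that is homotopic to the identity. This isometry takes short geodesics to short geodesics. On the boundary sphere it is isotopic to the identity, so it extends over the rest of $(S^3,K_n)$.

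In this way we obtain a homeomorphism of $(S^3,K_n)$ that carries the balls around the $t$ twist regions of the cube tangles to the images of $t$ disjoint plugs. Its lift identifies each copy of $\widetilde Q$ with a hyperbolic piece of $\widetilde X$. By (F3), there are only finitely many such identifications up to homotopy. So after passing to a subsequence, the induced maps on the homology of the boundary tori do not depend on $n$.

Consider the $i$-th twist region, whose filling slope has the form $h'+n_if'$. Under the identification with the corresponding plug,
$$h'+n_if' \: = \: \pm(a_nh+b_nf).$$
As $n\to\infty$, the direction of the left side tends to that of $f'$, and the direction of the right side tends to that of $f$. Thus $f'=\pm f$. Taking intersection numbers with $f$ gives $|a_n|=1$. By Lemma~\ref{lemma:plug}(ii), we can therefore replace this slope by $h'+(n_i+1)f'$ by adding or removing one crossing in one box of $E_n$. Different values of $i$ use different boxes, because the plugs are disjoint.

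Do this for every $i$ such that $n_i$ is odd, and let $p$ be the number of such indices. We obtain a diagram with at most $c(E_n)+p$ crossings. It represents $L_{\mathbf n'}$, where $\mathbf n'$ has even entries and $|\mathbf n'|=|\mathbf n|+p$. By Lemma~\ref{lemma:even},
$$c(E_n)+p \: \geq \: c(L)+|\mathbf n|+p.$$
This contradicts our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=D_{\mathbf n}$, with $n$ large. By Theorem~\ref{thm:knot}, this is a positive minimal diagram of a prime knot. Consider the $r$ crossings inserted in Definition~\ref{def:links}, one in each block. Doubling $j$ of them changes $q_s$ from $1$ to $2$ in $j$ blocks, and adds $j$ crossings.

The cube tangles lie in small disks that miss the long steps, in both first and second position. So the isotopy of Lemma~\ref{lemma:move} can still be performed in each of these $j$ blocks. The result is a positive diagram with $c(D)+j-2j=c(D)-j$ crossings.
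\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
Use the same diagram $D$, and change every $q_s$ from $1$ to $3$. This adds $2r$ crossings, and the result is still a knot diagram. Applying Lemma~\ref{lemma:move} in every block removes $2r$ crossings.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alekseev}
Ilya Alekseev, \emph{New classes of minimal knot diagrams}, arXiv:2012.04330.

\bibitem{baker-motegi}
Kenneth~L. Baker and Kimihiko Motegi, \emph{The stable crossing number of a twist family of knots and the satellite crossing number conjecture}, arXiv:2404.05308.

\bibitem{benepetronio}
Riccardo Benedetti and Carlo Petronio, \emph{Lectures on hyperbolic geometry}, Universitext, Springer-Verlag, Berlin, 1992.

\bibitem{bonsieb}
Francis Bonahon and Laurent~C. Siebenmann, \emph{The characteristic toric splitting of irreducible compact $3$-orbifolds}, Math. Ann. \textbf{278} (1987), 441--479.

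\bibitem{culler-morgan}
Marc Culler and John~W. Morgan, \emph{Group actions on $\mathbb{R}$-trees}, Proc. London Math. Soc. (3) \textbf{55} (1987), 571--604.

\bibitem{mss}
Arnaud de~Mesmay, Marcus Schaefer, and Eric Sedgwick, \emph{Link crossing number is NP-hard}, J. Knot Theory Ramifications \textbf{29} (2020), arXiv:1908.04073.

\bibitem{hatcher}
Allen Hatcher, \emph{Notes on basic $3$-manifold topology}, lecture notes, Cornell University.

\bibitem{kauffman}
Louis~H. Kauffman, \emph{State models and the Jones polynomial}, Topology \textbf{26} (1987), 395--407.

\bibitem{kirby}
Rob Kirby (ed.), \emph{Problems in low-dimensional topology}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math., vol.~2.2, Amer. Math. Soc., Providence, RI, 1997, pp.~35--473.

\bibitem{lackenby}
Marc Lackenby, \emph{The volume of hyperbolic alternating link complements}, Proc. London Math. Soc. (3) \textbf{88} (2004), 204--224, with an appendix by Ian Agol and Dylan Thurston.

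\bibitem{meeks-scott}
William~H. Meeks III and Peter Scott, \emph{Finite group actions on $3$-manifolds}, Invent. Math. \textbf{86} (1986), 287--346.

\bibitem{msy}
William~H. Meeks III, Leon Simon, and Shing-Tung Yau, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. (2) \textbf{116} (1982), 621--659.

\bibitem{montesinos}
Jos\'e~M. Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, Knots, groups, and $3$-manifolds, Ann. of Math. Studies, vol.~84, Princeton Univ. Press, Princeton, NJ, 1975, pp.~227--259.

\bibitem{paterson-razborov}
Michael~S. Paterson and Alexander~A. Razborov, \emph{The set of minimal braids is co-NP-complete}, J. Algorithms \textbf{12} (1991), 393--408.

\bibitem{qa}
Khaled Qazaqzeh and Ahmad Al-Rhayyel, \emph{Twisting some classes of links}, arXiv:2211.12269.

\bibitem{thi:adequate}
Morwen~B. Thistlethwaite, \emph{On the Kauffman polynomial of an adequate link}, Invent. Math. \textbf{93} (1988), 285--296.

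\bibitem{thurston}
William~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\end{thebibliography}

\end{document}
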